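\documentclass[11pt,twoside]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def \bR{\mathbb R}
\def \cL{\mathcal L}
\def \cM{\mathcal M}
\def \cN{\mathcal N}
\def \cS{\mathcal S}
\def \im{\operatorname{im}}
\def \Sym{\operatorname{Sym}}
\def \supp{\operatorname{supp}}

\begin{document}

\title{Intersection cohomology of polytopes and differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the combinatorial intersection cohomology of an arbitrary
fan, without recursion, as the kernel of an explicit differential
operator. Thus every toric $g$-number of a convex polytope is the
nullity of an operator on polynomials in the affine dependences of its
vertices. As an application, the toric $g$-vector is an M-sequence for
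a class of polytopes that contains the simplicial and the Lawrence
polytopes.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to construct {\it explicitly}, for every
convex polytope $P$ and every $k$, a vector space whose dimension is
the toric $g$-number $g_k(P)$ of Stanley \cite{St2}.

\medskip

Such spaces have long been known in several cases:

\begin{itemize}
\item for $k=1$, the affine dependences of the vertices,
\item for $k=2$, the stresses of the framework obtained by
triangulating the $2$-faces \cite{Kal},
\item for simplicial $P$, a quotient of the face ring \cite{St1} or,
dually, the higher stresses \cite{Le}, and
\item for weakly neighborly $P$, in particular for Lawrence polytopes,
a quotient of the face ring of a triangulation \cite{Ba1}, \cite{HS}.
\end{itemize}

\medskip

In general, $g_k(P)$ is the dimension of a combinatorial intersection
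cohomology group, by \cite{BBFK}, \cite{BL} and Karu's theorem
\cite{Kar}. This group is defined by induction over the face lattice,
with a minimal free module to be chosen at each face. Braden \cite{Br}
unwound the induction in degrees at most $2$, and recovered Kalai's
stresses. The problem of finding a direct description for all
polytopes in higher degrees has, to our knowledge, remained open. We
solve it here, for all fans, rational or not.

\medskip

Let $\Sigma$ be a fan in a real vector space $V$. Let $p_1,\dots,p_n$
be nonzero vectors in its support, such that every cone is generated
by the $p_i$ that it contains. For a cone $\tau$, let
$D_\tau\subseteq\bR^n$ be the space of linear dependences of the $p_i$
lying in $\tau$. Let $\partial_i^\tau$ be the derivative along the
orthogonal projection to $D_\tau$ of the $i$-th basis vector of
$\bR^n$.

A monomial $m$ in $x_1,\dots,x_n$ is a {\it face monomial} if the
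$p_i$ with $x_i\mid m$ lie in a common cone. The smallest such cone is
the {\it carrier} $\tau(m)$. Let $S$ be the quotient of
$\bR[x_1,\dots,x_n]$ by all the other monomials, and let $H$ be the
quotient of $S$ by the linear forms $\sum_i\theta(p_i)x_i$,
$\theta\in V^*$. For $s\in\bR$, put
\begin{equation}\label{Phi}
\Phi_s=\sum_m s^{\deg m+\dim\tau(m)}\;
m(x_1,\dots,x_n)\;
m(\partial_1^{\tau(m)},\dots,\partial_n^{\tau(m)})
\end{equation}
(sum over nonconstant face monomials). This operator acts on $S$ and
on $H$, and it preserves degrees. In each degree, only finitely many
of its terms are nonzero. Our main result reads as follows.

\begin{theorem}\label{main}
Let $\cL$ be the minimal extension sheaf on $\Sigma$, and let $k\ge0$.
For all but finitely many $s$, we have
\begin{equation}\label{A.1}
\cL(\Sigma)^k\cong\ker(\Phi_s\vert S^k),\qquad
IH^k(\Sigma)\cong\ker(\Phi_s\vert H^k).
\end{equation}
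In particular, let $P$ be a polytope and $D$ the space of affine
dependences of its vertices. Then
\begin{equation}\label{A.2}
g_k(P)=\dim\ker(\Phi_s\vert\bR[D]^k)
=\min_\Phi\,\dim\ker(\Phi\vert\bR[D]^k).
\end{equation}
Here $\bR[D]^k$ is the space of forms of degree $k$ on $D$, and $\Phi$
runs over the linear combinations of the operators
$f\,\partial_\lambda^j$, where $0\ne\lambda\in D$ and $f$ is a form of
degree $j$ divisible by $\prod_{\lambda_i>0}x_i$.
\end{theorem}

(The last expression in (\ref{A.2}) does not refer to the faces of
$P$. The dependence of the kernel on $s$ is removed in Proposition
\ref{canon}.)

\medskip

For simplicial $P$, the numbers $g_k(P)$ form an M-sequence, that is,
the Hilbert function of an algebra generated in degree one. Whether
this holds for all polytopes is a well-known question of Stanley and
Kalai; see \cite{St2}, \cite{Br}. The general evidence includes
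Bayer's upper bound theorem \cite{Ba2}, and Kalai's theorem that
$g_k=0$ implies $g_{k+1}=0$ (see the appendix of \cite{Br}). We do not
settle this question. However, Theorem \ref{main} gives a positive
answer for two classes of polytopes.

\begin{theorem}\label{lawrence}
Let $P$ be a polytope whose Gale diagram consists of the linear forms
$x_1,\dots,x_n$, $\pm a_1,\dots,\pm a_q$ on $D$. Assume that
$x_1,\dots,x_n$ are in general position on $D$, and on every
intersection of kernels of some of the $a_i$. Then $g(P)$ is an
M-sequence.
\end{theorem}

The $a_i$ are arbitrary. For $q=0$ we obtain all combinatorial types
of simplicial polytopes, and for $n=0$ all Lawrence polytopes. In
between lie the polytopes obtained from a configuration in general
position by Lawrence extension at any subset of its points.

\begin{theorem}\label{power}
Assume that, for every face $F$ of $P$, any set of vertices of $F$
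lying in no proper face of $F$ has at least $(\dim F+1)/2$ elements.
Then $g(P)$ is the Hilbert function of
$$
\Sym(D)/(\lambda^{|\lambda_+|}~:~0\ne\lambda\in D),
$$
where $\lambda_+=\{i~\vert~\lambda_i>0\}$.
\end{theorem}

The weakly neighborly polytopes are those that satisfy this assumption
with $(\dim F+2)/2$. For Lawrence polytopes, the ideal is one of the
power ideals of \cite{AP}.

\medskip

The geometric background is the presentation of a toric variety as the
quotient of an open subset of affine space by a diagonalizable group.
Then $H$ is an equivariant cohomology ring. The relation between such
rings and the intersection cohomology of the quotient goes back to
Kirwan \cite{Kir}, and it is part of Kinjo's decomposition theorem
\cite{Kin}. The closest earlier result is due to Kiem \cite{Kie}. For
``weakly balanced'' actions, he cut out intersection cohomology from
equivariant cohomology by degree conditions. Theorem \ref{power} is a
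statement of that kind, while Theorem \ref{main} requires no
balancing.

\medskip

We proceed as follows. Section 2 fixes notation and states the results
that we quote. In Section 3 we study a sheaf of polynomial rings on a
fan, and its endomorphisms. These yield Theorem \ref{main} in Section
4. Section 5 contains the proofs of Theorems \ref{lawrence} and
\ref{power}, and Section 6 some examples.

\section{Notation and conventions}

\subsection{}

All vector spaces are real. Linear forms have degree $1$, and $M^k$
denotes the part of degree $k$ of a graded space $M$. We write
$\bR[W]$ for the ring of polynomial functions on a vector space $W$,
and $\partial_\lambda$ for the derivative along $\lambda\in W$. Any
$h\in\Sym(W)$ defines an operator $h(\partial)$ with constant
coefficients.

Fans are finite, and their cones are pointed. We put $A=\bR[V]$, and
we denote by $A_\tau$ the ring of polynomial functions on the span of
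a cone $\tau$. For a graded $A$-module $M$, we put
$\overline M=M/A^{>0}M$.

\subsection{}\label{mes}

A {\it sheaf} $\mathcal F$ on $\Sigma$ consists of graded
$A_\tau$-modules $\mathcal F(\tau)$, together with compatible
$A$-linear restriction maps $\mathcal F(\tau)\to\mathcal F(\rho)$ for
the faces $\rho$ of $\tau$. Its sections over a subfan are the
compatible families. The subfan of proper faces of $\tau$ is denoted
by $\partial\tau$. Endomorphisms of sheaves are $A$-linear and of
degree $0$.

A {\it minimal extension sheaf} is a sheaf $\cL$ such that
$\cL(0)=\bR$ and, for every cone $\tau\ne0$:

\smallskip

(i) $\cL(\tau)$ is a free $A_\tau$-module.

\smallskip

(ii) The restriction
$\overline{\cL(\tau)}\to\overline{\cL(\partial\tau)}$ is an
isomorphism.

\smallskip

Such a sheaf exists, and is unique up to isomorphism \cite{BBFK},
\cite{BL}. One puts $IH^k(\Sigma)=\overline{\cL(\Sigma)}{}^k$. If
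$\Sigma$ is rational and complete, this is the intersection cohomology
in degree $2k$ of the associated toric variety.

\subsection{}\label{karu}

We use the following consequences of the Hard Lefschetz theorem of
\cite{Kar}; see \cite{Br} Section 2.

\smallskip

(a) If $\Sigma$ consists of the faces of the cone over a polytope $P$,
then $\dim IH^k(\Sigma)=g_k(P)$.

\smallskip

(b) For $\tau\ne0$, the module $\cL(\tau)$ is generated in degrees
$<\frac12\dim\tau$, and the kernel of $\cL(\tau)\to\cL(\partial\tau)$
is generated in degrees $>\frac12\dim\tau$.

\smallskip

From (b) we obtain, by induction on cones:

\smallskip

(c) An endomorphism of $\cL$ that vanishes on $\cL(0)$ is zero.

\subsection{}\label{mac}

Order the monomials of a given degree in $y_1,y_2,\dots$ as follows:
$m<m'$ if the last variable whose exponents differ has the smaller
exponent in $m$. The {\it shadow} of a set of monomials of degree
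$k+1$ is the set of their divisors of degree $k$. By Macaulay's
theorem (see \cite{St3} II.2), the following are equivalent for a
sequence of nonnegative integers $c_0=1,c_1,c_2,\dots$:

\smallskip

(i) It is an M-sequence.

\smallskip

(ii) The initial segments of lengths $c_k$ in the degrees $k$ form a
set of monomials that is closed under division.

\smallskip

(iii) For every $k\ge1$, some set of $c_{k+1}$ monomials of degree
$k+1$ has a shadow with at most $c_k$ elements.

\smallskip

We identify a sequence with its generating series in a variable $t$.

\section{The main tools}

\subsection{}

We keep the notation of the Introduction, and put
$I_\tau=\{i~\vert~p_i\in\tau\}$. Define a sheaf $\cS$ by
$$
\cS(\tau)=\bR[x_i~:~i\in I_\tau],
$$
the ring of polynomial functions on $\bR^{I_\tau}$, with the
restriction of functions. The map $\lambda\mapsto\sum\lambda_ip_i$
sends $\bR^{I_\tau}$ onto the span of $\tau$, with kernel $D_\tau$.
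Pulling back by this map makes $\cS(\tau)$ an $A_\tau$-algebra.

Let $J_\tau\subseteq\bR[D_\tau]$ be the span of the restrictions to
$D_\tau$ of the monomials with carrier $\tau$. This is an ideal, and
$J_\tau^0=0$ if $\tau\ne0$.

\begin{lemma}\label{sheaf}
(i) $\cS(\tau)$ is a free $A_\tau$-module, and
$\overline{\cS(\tau)}=\bR[D_\tau]$.

\smallskip

(ii) $\cS(\Sigma)=S$ and $\overline{\cS(\Sigma)}=H$.

\smallskip

(iii) For $\tau\ne0$, the map
$\overline{\cS(\tau)}\to\overline{\cS(\partial\tau)}$ is surjective,
with kernel $J_\tau$.
\end{lemma}

\begin{proof}
A complement to $D_\tau$ in $\bR^{I_\tau}$ yields an isomorphism of
$A_\tau$-algebras
\begin{equation}\label{split}
\cS(\tau)\cong A_\tau\otimes\bR[D_\tau],
\end{equation}
whence (i).

As a sheaf of vector spaces, $\cS$ is a direct sum indexed by the face
monomials. The summand of $m$ equals $\bR m$ at the cones containing
$\tau(m)$, and $0$ elsewhere. Thus the sections of $\cS$ over a subfan
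have a basis consisting of the face monomials whose carrier belongs to
that subfan. This proves (ii). It also shows that
$\cS(\tau)\to\cS(\partial\tau)$ is surjective, with kernel spanned by
the monomials with carrier $\tau$. Since $M\mapsto\overline M$ is
right exact, (iii) follows.
\end{proof}

So $\cS$ has all the properties of a minimal extension sheaf, except
that the ideals $J_\tau$ need not vanish. We will split them off by
means of an endomorphism.

\subsection{}

Next we construct endomorphisms of $\cS$.

\begin{lemma}\label{endo}
Let $m$ be a face monomial of degree $j\ge1$, and let
$h\in\Sym^j(D_{\tau(m)})$. Then the operator $m\,h(\partial)$ on
$\bR[x_1,\dots,x_n]$ induces an endomorphism of $\cS$. It vanishes in
degrees $<j$, and at all cones that do not contain $\tau(m)$.
\end{lemma}

\begin{proof}
Let $u$ be a polynomial and $\tau$ a cone. If $\tau$ does not contain
$\tau(m)$, then $m$ vanishes on $\bR^{I_\tau}$, and so does
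$m\,h(\partial)u$. If $\tau$ contains $\tau(m)$, then
$D_{\tau(m)}\subseteq D_\tau\subseteq\bR^{I_\tau}$, so that
$h(\partial)$ commutes with restriction to $\bR^{I_\tau}$. In both
cases the operator descends to $\cS(\tau)$, compatibly with
restrictions. It is $A_\tau$-linear, since the functions in $A_\tau$
are constant along $D_\tau$.
\end{proof}

Let $E$ be the vector space spanned by these endomorphisms. We call
$j$ the {\it order} of $m\,h(\partial)$. Infinite sums with finitely
many terms of each order also define endomorphisms of $\cS$; let
$\widehat E$ be the space of these. In any bounded range of degrees,
an element of $\widehat E$ agrees with an element of $E$. Note that
$\Phi_s\in\widehat E$, and that $\widehat E$ annihilates $\cS(0)$.

\begin{lemma}\label{signs}
Let $\Sigma$ consist of the faces of a cone $\sigma$, and put
$D=D_\sigma$. Then $E$ is spanned by the operators
$m\,\partial_\lambda^j$, where $0\ne\lambda\in D$ and $m$ is a
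monomial of degree $j$ with $\lambda_+\subseteq\supp m$.
\end{lemma}

\begin{proof}
Fix $m$ and put $\tau=\tau(m)$. Let $\lambda\in D$ satisfy
$\lambda_+\subseteq\supp m$. Then the vector
$$
\sum_{\lambda_i<0}|\lambda_i|\,p_i=\sum_{\lambda_i>0}\lambda_i\,p_i
$$
lies in the face $\tau$. Hence so does every $p_i$ with $\lambda_i<0$,
and $\lambda\in D_\tau$. Moreover, $\lambda_+$ is nonempty if
$\lambda\ne0$, because $\sigma$ is pointed. So the given operators lie
in $E$.

Conversely, $\sum_{i\in\supp m}p_i$ lies in the relative interior of
$\tau$. It therefore equals $\sum_{i\in I_\tau}c_ip_i$ with all
$c_i>0$. Subtracting, we find an element of $D_\tau$ whose coordinates
in $I_\tau-\supp m$ are all negative. Thus
$\lambda_+\subseteq\supp m$ for all $\lambda$ in a nonempty open
subset of $D_\tau$. The powers $\lambda^j$ of these $\lambda$ span
$\Sym^j(D_\tau)$.
\end{proof}

\subsection{}

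We say that $\Phi\in\widehat E$ is {\it $k$-admissible} if it acts
bijectively on $J_\tau^j$, for all cones $\tau\ne0$ and all $j\le k$.
(By Lemma \ref{sheaf} (iii), every endomorphism of $\cS$ preserves
$J_\tau$.) We say that $\Phi$ is {\it admissible} if this holds for
all $k$.

\begin{lemma}\label{adm}
(i) For all but finitely many $s$, the operator $\Phi_s$ is
$k$-admissible.

\smallskip

(ii) Every $k$-admissible operator agrees, in degrees $\le k$, with an
admissible one.
\end{lemma}

\begin{proof}
For $\tau\ne0$ and $j\ge1$, put
$$
\Phi_{\tau,j}=\sum_m m(x)\,m(\partial^\tau)
$$
(sum over monomials of degree $j$ with carrier $\tau$). The Euclidean
structure of $D_\tau$ identifies $\bR[D_\tau]$ with $\Sym(D_\tau)$. It
thereby yields the positive definite scalar product
$\langle u,v\rangle=u(\partial)v$ on $\bR[D_\tau]^j$. The gradient of
$x_i\vert_{D_\tau}$ is the orthogonal projection of the $i$-th basis
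vector. So, denoting by $\bar m$ the restriction of $m$ to $D_\tau$,
we have
$$
\Phi_{\tau,j}(u)=\sum_m\langle\bar m,u\rangle\,\bar m
\qquad (u\in\bR[D_\tau]^j).
$$
Since the $\bar m$ span $J_\tau^j$, the operator $\Phi_{\tau,j}$ is
positive definite on $J_\tau^j$.

The terms $\Phi_{\rho,i}$ that act nontrivially on $J_\tau^j$ satisfy
$\rho\subseteq\tau$ and $i\le j$. Thus, on $J_\tau^j$, we have
$$
\Phi_s=s^{j+\dim\tau}\,\Phi_{\tau,j}+\text{terms of lower degree in }s.
$$
Hence the determinant of $\Phi_s$ on $J_\tau^j$ is a nonzero
polynomial in $s$. This proves (i).

For (ii), let $\Phi$ be $k$-admissible, and consider
$\Phi+\sum_{\tau\ne0}s^{\dim\tau}\Phi_{\tau,k+1}$. It agrees with
$\Phi$ in degrees $\le k$. By the same argument, it is
$(k+1)$-admissible for large $s$. Iterating this step yields an
admissible element of $\widehat E$.
\end{proof}

\section{Proof of the main theorem}

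\subsection{}

We first establish a statement about sheaves.

\begin{proposition}\label{kernel}
If $\Phi$ is admissible, then $\cS=\ker\Phi\oplus\im\Phi$, and
$\ker\Phi$ is a minimal extension sheaf.
\end{proposition}

\begin{proof}
Each space $\cS(\tau)^j$ is finite-dimensional. So it is the direct
sum of the kernel and the image of a large power of $\Phi$. Since
$\Phi$ commutes with $A$ and with restrictions, these decompositions
define a decomposition of sheaves
$$
\cS=\cN\oplus\cM,
$$
where $\Phi$ is nilpotent on $\cN$ in each degree, and bijective on
$\cM$.

We check that $\cN$ satisfies the conditions of \ref{mes}. Clearly
$\cN(0)=\bR$. Let $\tau\ne0$. The module $\cN(\tau)$ is
non-negatively graded, and it is a direct summand of a free
$A_\tau$-module. Hence it is free. The surjection
$\overline{\cS(\tau)}\to\overline{\cS(\partial\tau)}$ of Lemma
\ref{sheaf} is the direct sum of the corresponding maps for $\cN$ and
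for $\cM$. Thus
$$
\overline{\cN(\tau)}\to\overline{\cN(\partial\tau)}
$$
is surjective, and its kernel is a $\Phi$-stable graded subspace of
$J_\tau$. On this kernel, $\Phi$ is both injective and nilpotent in
each degree. So the kernel is zero.

Therefore $\cN$ is a minimal extension sheaf. By \ref{karu} (c), the
restriction of $\Phi$ to $\cN$ vanishes. Hence $\cN=\ker\Phi$ and
$\cM=\im\Phi$.
\end{proof}

Taking global sections and reducing modulo $A^{>0}$, we obtain
$$
S=\cN(\Sigma)\oplus\cM(\Sigma),\qquad
H=\overline{\cN(\Sigma)}\oplus\overline{\cM(\Sigma)},
$$
where $\Phi$ is zero on the first summands and bijective on the second
ones. By Lemma \ref{adm} (ii), every $k$-admissible $\Phi$ therefore
satisfies
\begin{equation}\label{iso}
\ker(\Phi\vert S^k)\cong\cL(\Sigma)^k,\qquad
\ker(\Phi\vert H^k)\cong IH^k(\Sigma),
\end{equation}
and
\begin{equation}\label{sum}
H^k=\ker(\Phi\vert H^k)\oplus\Phi(H^k).
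\end{equation}
Together with Lemma \ref{adm} (i), this proves (\ref{A.1}).

\subsection{}

We now compare the kernels of different operators. For a subspace
$U\subseteq H^k$, let $EU$ be the sum of the $\Psi(U)$, $\Psi\in E$.

\begin{proposition}\label{canon}
Let $\Phi$ be $k$-admissible, and let $U$ be the smallest $E$-stable
subspace of $H^k$ that contains $\ker(\Phi\vert H^k)$. Then $U$ does
not depend on $\Phi$, and
$$
IH^k(\Sigma)\cong U/EU.
$$
Moreover, $\dim\ker(\Psi\vert H^k)\ge\dim IH^k(\Sigma)$ for all
$\Psi\in E$.
\end{proposition}

\begin{proof}
We may assume that $\Phi$ is admissible. Let $\iota:\cN\to\cS$ and
$\pi:\cS\to\cN$ be the inclusion and the projection. Let $\Psi$ be a
product of one or more elements of $E$. Then $\pi\Psi\iota$ is an
endomorphism of $\cN$ that vanishes on $\cN(0)$, so that it is zero.
The space $EU$ is the sum of the images of $\ker(\Phi\vert H^k)$ under
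all such products. Hence $EU\subseteq\Phi(H^k)$, and by (\ref{sum}),
$$
U=\ker(\Phi\vert H^k)\oplus EU.
$$
This yields the isomorphism.

Any $\Psi\in E$ maps $U$ to $EU$. Thus its kernel on $U$ has dimension
at least $\dim IH^k(\Sigma)$, which proves the last assertion. If
$\Psi$ is $k$-admissible, it follows from (\ref{iso}) that $U$
contains all of $\ker(\Psi\vert H^k)$. So $U$ contains the subspace
associated with $\Psi$. By symmetry, the two are equal.
\end{proof}

Finally, let $P$ have vertices $v_1,\dots,v_n$. Put $p_i=(v_i,1)$, and
let $\Sigma$ consist of the faces of the cone generated by the $p_i$.
Then $H=\bR[D]$, and $\dim IH^k(\Sigma)=g_k(P)$. So (\ref{A.2})
follows from (\ref{A.1}), Proposition \ref{canon} and Lemma
\ref{signs}. This completes the proof of Theorem \ref{main}.

\begin{remark}\label{points}
The argument shows that (\ref{A.2}) holds for any finite family of
points with convex hull $P$, and with arbitrary positive multiples of
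the vectors $p_i$. Also, $\Phi_s$ is admissible for all $s$ outside a
countable set, and then its kernel is the whole sheaf $\cL$.
\end{remark}

\section{M-sequences}

\subsection{}

We first restate (\ref{A.2}) in a form that is suited to induction.

Let $\mathcal F$ be a linear space of endomorphisms of a
finite-dimensional space $W$. Let $\nu(\mathcal F,W)$ be the least
algebraic multiplicity of the eigenvalue $0$ among the elements of
$\mathcal F$. It is attained on a dense open subset of $\mathcal F$.
Hence
\begin{equation}\label{add}
\nu(\mathcal F,W)=\nu(\mathcal F,W')+\nu(\mathcal F,W/W')
\end{equation}
for any stable subspace $W'$.

A {\it diagram} $(D;x)$ consists of a finite-dimensional space $D$ and
a list of linear forms $x_1,\dots,x_n$ on $D$. For $0\ne\lambda\in D$,
let $x^\lambda$ be the product of those $x_i$ that are positive at
$\lambda$. Let $E(D;x)$ be the span of the operators
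$f\,\partial_\lambda^j$ on $\bR[D]$, where $j\ge0$ and $f$ is a form
of degree $j$ divisible by $x^\lambda$. We put
$$
g(D;x)=\sum_k\nu(E(D;x),\bR[D]^k)\;t^k.
$$

We say that the diagram is {\it acyclic} if, at every $\lambda\ne0$,
some $x_i$ is positive. If it is not acyclic, then $E(D;x)$ contains
the identity, so that $g(D;x)=0$. If it is acyclic, then $x$ embeds
$D$ into $\bR^n$. The images $p_i$ of the basis vectors in $\bR^n/D$
are then nonzero, and they generate the cone over a polytope $P$. In
that case $(D;x)$ is a {\it Gale diagram} of $P$. By Remark
\ref{points} and (\ref{sum}), we have
\begin{equation}\label{gale}
g(D;x)=\sum_k g_k(P)\,t^k.
\end{equation}
Appending $-a$ to a diagram that contains $a$ amounts to a Lawrence
extension at the corresponding point; see \cite{BS}, \cite{Zi} 6.6.

\begin{proposition}\label{rec}
Let $(D;x)$ be a diagram, and $a$ a nonzero linear form on $D$. Then
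$$
g(D;x,a,-a)=g(\ker a;x)+t\,g(D;x).
$$
Moreover, $g(D;x)\le g(D;x,a,-a)$ coefficientwise.
\end{proposition}

\begin{proof}
Put $R=\bR[D]$ and $E'=E(D;x,a,-a)$. The space $E'$ is spanned by
operators of two types:
$$
\text{(I)}\quad f\,\partial_\lambda^j\ \text{ with }a(\lambda)=0,
\qquad
\text{(II)}\quad af\,\partial_\lambda^{j+1}\ \text{ with }a(\lambda)\ne0.
$$
In both cases, $f$ has degree $j$ and is divisible by $x^\lambda$.
Thus $E'\subseteq E(D;x)$, which yields the inequality.

All these operators preserve the ideal $aR$. On $R/aR=\bR[\ker a]$,
those of type (II) vanish, and those of type (I) induce exactly the
generators of $E(\ker a;x)$.

Now identify $aR^{k-1}$ with $R^{k-1}$ by dividing by $a$. An operator
of type (I) acts there as $f\,\partial_\lambda^j$, and one of type
(II) as
$$
(j+1)\,a(\lambda)\,f\,\partial_\lambda^j+af\,\partial_\lambda^{j+1}.
$$
These lie in $E(D;x)$. Conversely, every generator of $E(D;x)$ of
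order $j$ occurs here, up to a nonzero scalar and up to a generator of
order $j+1$. Generators of order $\ge k$ vanish on $R^{k-1}$. So, by
descending induction on $j$, the spaces $E'$ and $E(D;x)$ induce the
same endomorphisms of $R^{k-1}$. We conclude by applying (\ref{add})
to $aR^{k-1}\subseteq R^k$.
\end{proof}

\subsection{}

The next lemma is the numerical step in the classical inductive proofs
of the theorems of Macaulay and Kruskal--Katona; compare \cite{Fr}. It
allows us to do without a ring structure.

\begin{lemma}\label{num}
Assume that each of the series $b$, $c$ is zero or an M-sequence, and
put $e=c+tb$. If $b\le e$, then $e$ is zero or an M-sequence.
\end{lemma}

\begin{proof}
If $c=0$, then $b_0\le e_0=0$, so that $b=e=0$. If $b=0$, then $e=c$.
So we may assume that $b$ and $c$ are M-sequences; then $e_0=1$.

Let $B_k$ be the initial segment of length $b_k$ among the monomials
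of degree $k$ in $y_1,y_2,\dots$. Let $C_k$ be the initial segment of
length $c_k$ among those in $y_2,y_3,\dots$. Fix $k\ge1$. The set
$X=C_{k+1}\cup y_1B_k$ has $e_{k+1}$ elements. If $y_i$ divides $m$,
then $y_1m/y_i\le m$. Hence the shadow of $y_1B_k$ is $B_k$, and the
shadow of $X$ is contained in $C_k\cup B_k$.

Let $B'_k$ be the set of monomials of $B_k$ that do not involve $y_1$.
Then $B'_k$ and $C_k$ are initial segments of the same ordered set, so
that one contains the other. If $C_k\subseteq B'_k$, then
$C_k\cup B_k$ has $b_k\le e_k$ elements. Otherwise $C_k\cup B_k$ is
contained in $C_k\cup y_1B_{k-1}$, which has $e_k$ elements. Now apply
\ref{mac}.
\end{proof}

\begin{proposition}\label{minors}
Let $(D;x)$ be a diagram, and let $a_1,\dots,a_q$ be linear forms on
$D$. Assume that $g(D';x)$ is zero or an M-sequence whenever $D'$ is
an intersection of kernels of some of the $a_i$ (including $D'=D$).
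Then $g(D;x,\pm a_1,\dots,\pm a_q)$ is zero or an M-sequence.
\end{proposition}

\begin{proof}
We argue by induction on $q$, the case $q=0$ being the assumption. If
$a_q=0$, we may omit $\pm a_q$ without changing the operators.
Otherwise, the list $x,\pm a_1,\dots,\pm a_{q-1}$ satisfies the
assumption both on $D$ and on $\ker a_q$. So the assertion follows
from Proposition \ref{rec} and Lemma \ref{num}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lawrence}]
Let $(D;x)$ be an acyclic diagram in general position: any set of at
most $r=\dim D$ of the $x_i$ is linearly independent. By Proposition
\ref{minors} and (\ref{gale}), it suffices to show that $g(D;x)$ is an
M-sequence.

Let $\sigma$ be the cone generated by the $p_i$, and let $\tau$ be a
proper face. A linear form on $\bR^n/D$ that defines $\tau$ yields a
nontrivial linear relation between the $x_i$, $i\notin I_\tau$. Hence
there are more than $r$ of them, and they have no common zero in
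$D-\{0\}$. Thus $D_\tau=0$.

It follows that every element of $E$ maps $\bR[D]$ into the ideal
$J_\sigma$. An admissible operator is bijective on $J_\sigma$, so that
its image equals $J_\sigma$. By (\ref{sum}), $g(D;x)$ is the Hilbert
series of the algebra $\bR[D]/J_\sigma$.
\end{proof}

\subsection{}

We turn to the case where the kernel does not depend on the operator.

\begin{proof}[Proof of Theorem \ref{power}]
Let $\sigma$ be the cone over $P$. The assumption means that every
monomial with carrier $\tau$ has degree at least $\frac12\dim\tau$.
Let $\Phi$ be admissible, with kernel $\cN$. We claim that
\begin{equation}\label{solutions}
\cN(\sigma)=\{u\in\cS(\sigma)~\vert~
\partial_\lambda^{|\lambda_+|}u=0\text{ for all }0\ne\lambda\in D\}.
\end{equation}
By Lemma \ref{signs}, the right-hand side is annihilated by $E$. So it
is contained in $\cN(\sigma)$.

For the converse, fix $\lambda\ne0$. Put $j=|\lambda_+|$, and let
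$\rho$ be the carrier of $x^\lambda$. As in the proof of Lemma
\ref{signs}, we have $\lambda\in D_\rho$. We show by induction on
$\tau\supseteq\rho$ that $\partial_\lambda^j$ annihilates $\cN(\tau)$.
This operator is $A_\tau$-linear. So, by \ref{karu} (b), it suffices
to consider a homogeneous $u\in\cN(\tau)$ of degree
$<\frac12\dim\tau$.

By induction, $\partial_\lambda^ju$ restricts to zero on every proper
face of $\tau$ that contains $\rho$. Suppose that a monomial $m$
occurs in $\partial_\lambda^ju$. Then no proper face of $\tau$
contains both $\tau(m)$ and $\rho$. Thus $m\,x^\lambda$ has carrier
$\tau$. But its degree is that of $u$, which contradicts the
assumption. This proves (\ref{solutions}).

In (\ref{split}), the derivatives along $D$ act on the second factor
only. Hence $\cN(\sigma)\cong A_\sigma\otimes W$, where
$W\subseteq\bR[D]$ is the common kernel of the
$\partial_\lambda^{|\lambda_+|}$. So $\dim W^k=g_k(P)$. Finally, $W^k$
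is the orthogonal of the part of degree $k$ of the ideal
$(\lambda^{|\lambda_+|})$, for the duality between $\bR[D]^k$ and
$\Sym^k(D)$.
\end{proof}

\section{Examples}

\subsection{}

Let $P$ be {\it simplicial}. Then $D_\tau=0$ for all proper faces
$\tau$ of the cone $\sigma$ over $P$. So only the monomials that are
not supported on a proper face contribute to (\ref{Phi}). On $\bR[D]$,
the operator $m(\partial^\sigma)$ is adjoint to multiplication by $m$.
Hence $\Phi_s$ is positive semidefinite for $s>0$, and its kernel is
the orthogonal of $J_\sigma$. This is the space of affine stresses of
\cite{Le}. The cokernel $\bR[D]/J_\sigma$ is the algebra of
\cite{St1}.

\subsection{}

Next let $P$ be the {\it product of two simplices}, of dimensions $a$
and $b$. It is weakly neighborly, and
$g_k(P)=\binom ak\binom bk$. The space $D$ consists of the
$(a+1)\times(b+1)$ matrices whose rows and columns sum to zero.
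Deleting the last row and column identifies it with the space of
$a\times b$ matrices.

Let $0\ne\lambda\in D$. Each nonzero row of $\lambda$ contains a
positive entry, and the rows sum to zero. So the rank of $\lambda$ is
less than $|\lambda_+|$, and $\partial_\lambda^{|\lambda_+|}$
annihilates all minors. Comparing dimensions, we see that the kernel
of any admissible operator in degree $k$ is the span of the
$k\times k$ minors.

For $a=b=2$ and $k=2$, the operator $\Phi_s$ acts on a space of
dimension $10$. It is a sum of nine operators of rank one, one for
each square face, and its kernel is spanned by the determinant.

\subsection{}

Finally, we illustrate Proposition \ref{rec}. The Gale diagram of the
regular {\it octahedron} consists of three forms $u,v,w$ on a plane,
with $u+v+w=0$, each taken twice. Here $|\lambda_+|=2$ on an open set,
so that Theorem \ref{power} gives $g=1+2t$.

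Append $\pm a$, for a general linear form $a$. On the line $\ker a$,
two of the six forms have one sign, and four have the other. Thus
$g(\ker a;x)=1+t$. We obtain a nonsimplicial $5$-polytope with eight
vertices, and
$$
g=(1+t)+t(1+2t)=1+2t+2t^2.
$$

\end{document}
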